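\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bd}{\boldsymbol{\cdot}}
\newcommand{\ov}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}\ }
\DeclareMathOperator{\ex}{ex}
\numberwithin{equation}{section}

\begin{document}

\title[Long minimal product-one sequences]{On long minimal product-one sequences over groups\\ with a cyclic subgroup of index two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite non-abelian group with a cyclic subgroup of index two. Its small and large Davenport constants are $\mathsf d(G)=|G|/2$ and $\mathsf D(G)=\mathsf d(G)+|G'|$. We list all minimal product-one sequences over $G$ of length greater than $\mathsf d(G)+1$. In particular, we solve the inverse problem for $\mathsf D(G)$ for all these groups. As an application, we obtain the exact value of every $k$th elasticity of the monoid of product-one sequences over dihedral and dicyclic groups.
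\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group. A finite multiset of elements of $G$ is called a sequence, and it is product-one if its terms multiply to $1_G$ in some order. The product-one sequences form a monoid, whose atoms are the minimal product-one sequences. The largest length of an atom is the \emph{large Davenport constant} $\mathsf D(G)$. The largest length of a sequence without non-trivial product-one subsequences is the \emph{small Davenport constant} $\mathsf d(G)$. Over an abelian group no atom is longer than $\mathsf d(G)+1$, so longer atoms are a purely non-abelian phenomenon.

Suppose that $G$ is non-abelian of order $2n$ and has a cyclic subgroup of index two. Then $\mathsf d(G)=n$, and Geroldinger and Grynkiewicz \cite{GG} proved that $\mathsf D(G)=n+|G'|$. Oh and Zhong \cite[Theorems 4.1--4.3]{OZ} described the atoms of length $\mathsf D(G)$ when $G$ is dihedral or dicyclic, and their description was applied in \cite{GGOZ}. Avelar, Brochero Mart\'inez, and Ribas \cite{ABR} solved the same problem for non-abelian groups whose order is a product of two odd primes. We know of no solution for the remaining groups covered by \cite{GG}, and of no classification of the atoms of a length below $\mathsf D(G)$ in these infinite families.

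In this paper we determine, for every such group $G$, all atoms of length at least $\mathsf d(G)+2$ (Theorem \ref{main}). This extends the theorems of Oh and Zhong to the whole class of \cite{GG}, and from the single length $\mathsf D(G)$ to the whole interval $[\mathsf d(G)+2,\mathsf D(G)]$. For dihedral groups with $n$ odd, this interval is $[n+2,2n]$. There is one family of atoms common to all groups, a second family for dihedral groups with $n$ odd, and five exceptional families, all of length $n+2$. The case of maximal length is Theorem \ref{max}. For dihedral and dicyclic groups of order $4q\ge12$, Oh and Zhong \cite[Theorem 5.5]{OZ} showed that the elasticity $\rho_{2h+1}(G)$ lies between $3qh+2$ and $3qh+\frac{3q}2-1$. We find its exact value (Theorem \ref{rho}).

Our tools are the theorem of Savchev--Chen and Yuan and Kneser's theorem; the results of \cite{GG} and \cite{OZ} on Davenport constants are recovered, not used. The ideas of multiplying the terms outside the cyclic subgroup in pairs, and of exchanging partners between pairs, are taken from \cite{OZ}, as is the function $\psi$ in Section \ref{five}. The use of long atoms to compute $\rho_{2h+1}$ goes back to the work of Gao and Geroldinger on cyclic groups \cite{GaG}.

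Section \ref{two} contains notation and tools. In Section \ref{three} we introduce the families and treat the separate cases of the classification, which are put together in Section \ref{four}. Elasticities are the subject of Section \ref{five}.

\section{Preliminaries}\label{two}

Intervals $[a,b]$ are discrete.

\smallskip\noindent{\bf Groups.}
Throughout, $G$ is a non-abelian group of order $2n$ with a cyclic subgroup $A$ of index two. We write $Z$ for the centre of $G$ and $q=|G'|$ for the order of its commutator subgroup. The elements of $G\setminus A$, and their cosets modulo $Z$, are called \emph{outer}. All outer elements induce by conjugation the same automorphism $a\mapsto\ov a$ of $A$. The endomorphism $a\mapsto\ov aa^{-1}$ of $A$ has kernel $Z$ and image $G'$. Hence $[A:Z]=q$, and there are $q$ outer cosets. We have $a\ov a\in Z$ for $a\in A$. For outer $x,y$ we have $yx=\ov{xy}$, and $xy\in Z$ if and only if $xZ=yZ$. If $n$ is even, then the involution $\zeta$ of $A$ lies in $Z$. If $Z$ is trivial, then $G$ is dihedral and $n$ is odd. Otherwise $q\le n/2$.

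Once a generator $\alpha$ of $A$ is chosen, we often identify $\alpha^i$ with $i\in\Z/n\Z$ and compute additively in $A$. Then $1$ stands for $\alpha$, and $Z$ consists of the multiples of $q$.

\smallskip\noindent{\bf Sequences over groups.}
We use the notation of \cite{OZ}. Concatenation is written $S\bd T$, repetition $g^{[k]}$, and removal of a subsequence $S\bd T^{[-1]}$. Further, $|S|$ is the length of $S$, $\mathsf v_g(S)$ is the multiplicity of $g$, and $\pi(S)$ is the set of products of all terms of $S$ in all orders; it lies in a single $G'$-coset. The sequences $S^{-1}$ and $\ov S$ are formed termwise. In an additive group, $\sigma(S)$ is the sum of $S$, and $\Sigma_0(S)$ is the set of sums of all subsequences, including the trivial one.

We use the following standard facts without mention. Over a finite abelian group $H$, a zero-sum free sequence has length at most $|H|-1$ and a minimal zero-sum sequence has length at most $|H|$. If equality holds, then all terms are equal to one generator of $H$.

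\begin{lemma}[\cite{SC,Yu}]\label{SC}
Let $V$ be a zero-sum free sequence over $A$ with $|V|>n/2$. For a suitable generator of $A$, the terms of $V$ are represented by positive integers with sum less than $n$.
\end{lemma}

For a sequence $V$ of positive integers we put $\ex(V)=2|V|-\sigma(V)$. The number of terms equal to $1$ is $\ex(V)+\sum(v-2)$, the sum being over the terms $v\ge2$. Removing a term lowers $\ex(V)$ by at most $1$, and removing a term $v\ge2$ does not lower it. In Lemma \ref{SC} we have $\ex(V)\ge2$.

\begin{lemma}\label{int}
Let $V$ be a sequence of positive integers and let $d_1,d_2\in\N_0$.
\begin{enumerate}
\item If $\ex(V)\ge1$, then $\Sigma_0(V)=[0,\sigma(V)]$.
\item Suppose that $\ex(V)\ge2$. Then $V$ has disjoint subsequences with sums $d_1$ and $d_2$ if $d_1+d_2<|V|$, and also if $d_1+d_2=|V|$ and no term exceeds $d_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
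1. For every term $v\ge2$ there are at least $v-1$ ones. So if we start with the ones and adjoin the other terms successively, the set of subsums remains an interval.

2. We use induction on $|V|$. If a term $v\ge2$ satisfies $v\le d_i$, then we remove it and replace $d_i$ by $d_i-v$. Otherwise all terms $v\ge2$ exceed $d_1$ and $d_2$, and it suffices to find $d_1+d_2$ ones. If there are two such terms $v,v'$, then we have at least $v+v'-2\ge d_1+d_2$ ones. If there is none, we have $|V|$ ones. If there is exactly one, we have $|V|-1$ ones and the first hypothesis holds.
\end{proof}

\begin{lemma}\label{Kn}
Let $V$ be a sequence over $A$ and $u\in A\setminus(\Sigma_0(V)+Z)$. There is a subgroup $H$ with $Z\subset H\subset A$ and $u\notin H$ such that at most $[A:H]-2$ terms of $V$ lie outside $H$.
\end{lemma}

\begin{proof}
Let $H$ be the stabilizer of $\Sigma_0(V)+Z$. This set contains $H$ and at most $[A:H]-1$ cosets of $H$. If $t$ terms of $V$ lie outside $H$, then it contains at least $t+1$ cosets by Kneser's theorem \cite[Chapter 6]{Gr}.
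\end{proof}

If $Z$ is non-trivial and $d=[A:H]$ in Lemma \ref{Kn}, then $d\ge2$ and $|H|\ge2$, whence
\begin{equation}\label{dH}
\tfrac n2+2-d\ \ge\ |H|,\quad\text{with equality only if } d=2\text{ or }|H|=2 .
\end{equation}
Indeed, the difference of the two sides is $\frac12(d-2)(|H|-2)$.

\smallskip\noindent{\bf Arrangements.}
Let $S$ consist of a sequence $T$ over $A$ of length $m$ and of $2k\ge2$ outer terms. An \emph{arrangement} of $S$ is a decomposition $T=T_1\bd T_2$ together with a partition of the outer terms into ordered pairs $(x_i,y_i)$ such that
\[
W=T_1\bd\ov{T_2}\bd P,\qquad\text{where } P=p_1\bd\ldots\bd p_k\text{ and }p_i=x_iy_i,
\]
is a zero-sum sequence over $A$. In an ordered product, a term from $A$ can be moved to the front; it gets conjugated precisely when it passes an odd number of outer terms. Therefore $S$ is product-one if and only if it has an arrangement. A pair is \emph{central} if $p_i\in Z$. Each of the following operations produces a new arrangement.
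\begin{itemize}
\item \emph{Re-pairing}: exchange $y_i$ and $y_j$. This is allowed because $x_iy_jx_jy_i=p_ip_j$.
\item \emph{Flipping} a subsequence $W_0$ of $W$ with $\sigma(W_0)\in Z$: its terms from $T_1$ go to $T_2$ and vice versa, and its pairs are reversed. This replaces $W_0$ by $\ov{W_0}$ and preserves the number of central pairs. Flipping $W$ interchanges $T_1$ and $T_2$.
\item Exchanging two terms of $S$ from the same coset of $Z$.
\end{itemize}

\begin{lemma}\label{arr}
Let $S$ be an atom, with an arrangement as above.
\begin{enumerate}
\item $T_1$ and $\ov{T_2}$ are zero-sum free, and no zero-sum subsequence of $W$ contains some but not all terms of $P$.
\item Let $F$ be a non-trivial product-one subsequence, and let $S\bd F^{[-1]}$ consist of a sequence $T'$ over $A$ and at least one pair of outer terms. If $P'$ is the sequence of products of these pairs, then $\Sigma_0(T'\bd P')+Z\ne A$.
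\end{enumerate}
\end{lemma}

\begin{proof}
1. Otherwise such a subsequence and its complement give a factorization of $S$.

2. We have $\pi(S\bd F^{[-1]})\subset G'$. Conjugating a subsequence $W_0$ of $T'\bd P'$ changes the sum by $\sigma(\ov{W_0})-\sigma(W_0)$. If $\Sigma_0(T'\bd P')+Z=A$, then this difference runs through $G'$, and so $S\bd F^{[-1]}$ is product-one.
\end{proof}

\section{On special sequences}\label{three}

In the following list $\alpha$ generates $A$, and $x,y,\tau$ are outer. The first family exists for every $G$.
\begin{enumerate}
\item[(a)] $\alpha^{a_1}\bd\ldots\bd\alpha^{a_m}\bd x\bd y$, where $m\ge n$, $a_i\in\N$, $\sum a_i=n+r$, and $xy=\alpha^{j-r}\,\ov\alpha^{\,-j}$ for integers $0\le r<j\le q-1$.
\end{enumerate}
The next families are defined when $G$ is dihedral and $n$ is odd.
\begin{enumerate}
\item[(b)] $\alpha^{a_1}\bd\ldots\bd\alpha^{a_m}\bd\prod^\bullet_{i\in[1,k]}(\alpha^{b_i}\tau\bd\alpha^{-c_i}\tau)$, where $m\ge0$, $k\ge2$, $a_i\in\Z\setminus\{0\}$, $b_i\in\N$, $c_i\in\N_0$, and $\sum|a_i|+\sum(b_i+c_i)=n$.
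\item[(c1)] $\alpha^{[a]}\bd(\alpha^{-1})^{[n-a]}\bd\tau^{[2]}$, where $1\le a<n$.
\item[(c2)] $\alpha^{[n-2]}\bd(\alpha^{-v})^{[2]}\bd\tau^{[2]}$, where $1\le v<n/2$.
\item[(c3)] $\alpha^{[n+2-2k]}\bd\tau^{[k]}\bd(\alpha^p\tau)^{[k]}$, where $\min\{p,k\}=2$ and $pk<n$.
\end{enumerate}
The last two are defined when $|Z|=2$, $q\ge3$, and $x^2=\zeta$.
\begin{enumerate}
\item[(d1)] $\beta^{[n-2]}\bd x^{[4]}$, where $G$ is dicyclic and $\la\beta,\zeta\ra=A$.
\item[(d2)] $x^{[q+2]}\bd y^{[q-i]}\bd(\zeta y)^{[i]}$, where $\la xy,\zeta\ra=A$, $i\in[0,q]$, and $(xy)^q=\zeta^{i+1}$.
\end{enumerate}
For dicyclic groups, necessary conditions on long atoms with only outer terms, such as (d2), were given in \cite[Proposition 3.3]{OZ}.

\begin{proposition}\label{suff}
All sequences in the list are atoms. Conversely, an atom $\alpha^{a_1}\bd\ldots\bd\alpha^{a_m}\bd x\bd y$ with $m\ge n$, $a_i\in\N$, and $\sum a_i\le2n-2$ has the form {\rm(a)}.
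\end{proposition}

\begin{proof}
(a) Let $T=a_1\bd\ldots\bd a_m$ have integer sum $n+r\le2n-2$, where $m\ge n$. Then $\ex(T)\ge2$. By Lemma \ref{int}.1, $S=T\bd x\bd y$ is product-one if and only if $xy=\alpha^{j-r}\ov\alpha^{\,-j}$ for some $j\in[0,n+r]$. This equation depends only on $j$ modulo $q$ and determines it. In a factorization of $S$, the factor without outer terms has sum $n$, so the terms of $T$ in the other factor have sum $r$. Since $r<m$, Lemma \ref{int}.2 gives disjoint subsequences of $T$ with sums $j'$ and $r-j'$ for each $j'\in[0,r]$. Hence $S$ factors if and only if $j$ is congruent to an element of $[0,r]$ modulo $q$. This proves both assertions about (a).

(b) and (c) A sequence with outer terms is product-one if and only if $n$ divides a \emph{signed sum} of its exponents, in which half of the outer terms get each sign. For sequences over $A$, all signs must be equal. Each listed sequence has a signed sum $n$, so it is product-one and the sum of its exponents is odd. Thus, in any factorization, one factor $F$ has a signed sum of absolute value at least $n$.

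In (b), signed sums do not change if $\frac12$ is subtracted from the exponents of all outer terms. Afterwards all exponents are non-zero and their absolute values add up to $n$, so $F=S$. In (c1), $F$ contains all terms from $A$. Then the other factor is $\tau^{[2]}$, which is impossible since $n\nmid2a-n$. In (c2), the factor without outer terms is $\alpha^{[jv]}\bd(\alpha^{-v})^{[j]}$ with $j\in\{1,2\}$. Its exponents have even sum, and the signed sums of the other factor are at most $n-2$ in absolute value, a contradiction. In (c3), a non-trivial product-one subsequence contains $\tau^{[2]}$, or $(\alpha^p\tau)^{[2]}$, or $\alpha^{[p]}\bd\tau\bd\alpha^p\tau$. So the signed sums of its complement are at most $(n+2-2k)+p(k-2)=n-2$ in absolute value, again a contradiction.

(d1) Here $n=2q$ and $\beta^{q-1}x\beta^{q-1}x^3=1_G$. Note that $\beta$ has order $q$ modulo $Z$. If both factors in a factorization contain $x^{[2]}$, then one is $\beta^{[j]}\bd x^{[2]}$ with $j<q$. Its products are $\zeta\beta^t$ with $|t|<q$, so it is not product-one. Otherwise the factors are $\beta^{[q]}$ and $\beta^{[q-2]}\bd x^{[4]}$, and $\beta^q=1_G$ forces $q$ to be odd. The products of the second factor are then $\beta^t$ with $t$ odd and $|t|<q$, a contradiction.

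(d2) The sequence is product-one since $x^2(xy)^q\zeta^i=1_G$. Consider an ordering of a product-one subsequence. Extract the factors $\zeta$ from the terms $\zeta y$, and then extract the central elements $x^2,y^2$ as long as possible. What remains is $(xy)^t$ or $(yx)^t$, and $t\in\{0,q\}$ since $xy$ has order $q$ modulo $Z$. If $t=q$ for one factor of a factorization, then the other factor is $x^{[2]}$, which is not product-one. If $t=0$ for both, then $q$ is even and $\zeta^{i+1}(x^2y^2)^{q/2}=1_G$. But then $c=xy$ generates $A$, so $\zeta^{i+1}=c^q=\zeta$. Moreover, $c^{q/2}$ is non-central of order $4$, so $(x^2y^2)^{q/2}=(c\ov c)^{q/2}=1_G$. This is a contradiction.
\end{proof}

\begin{proposition}\label{one}
An atom $S$ with $|S|\ge n+2$ and exactly two outer terms has the form {\rm(a)}, {\rm(c1)}, or {\rm(c2)}.
\end{proposition}

\begin{proof}
We have $m\ge n$. Choose an arrangement with $\ell=|T_1|$ maximal. Then $\ell\ge m/2$, and $T_2$ is zero-sum free modulo $Z$, so $|T_2|<q$. Hence $\ell>n/2$, both for odd and for even $n$. By Lemma \ref{SC}, we may assume that $T_1$ consists of positive integers with sum $N<n$, and $\ex(T_1)\ge2$. Put $c=n-\ell$. Then $|T_2|\ge c$, and no term of $T_1$ exceeds $N-\ell+1\le c$.

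\step{A1.}{\it If a subsequence $B$ of $T_2$ has sum $b\in[0,N]$ modulo $n$, then $|B|\le b$.}

Indeed, we can exchange $B$ with a subsequence of $T_1$ of sum $b$, and $\ell$ is maximal.

\step{A2.}{\it Let $Y'\mid Y\mid T_2$ with $Y'$ non-trivial, $\sigma(Y')=-w$, and $\sigma(Y)=t$. Then $T_1$ has no disjoint subsequences $X',X$ with sums $w,t$.}

Otherwise we remove the zero-sum sequence $X'\bd Y'$ and exchange $X$ with $Y\bd Y'^{[-1]}$. This preserves $\sigma(T_1)$ and $\sigma(T_2)$, so $S$ factors. By Lemma \ref{int}.2, we obtain the following consequence.

\step{A3.}{\it If disjoint subsequences of $T_2$ have sums $-w$ and $b$, where $w\in[1,n-1]$ and $b\in[1,\ell-1]$, then $b<w$. If $T_1=1^{[\ell]}$, this also holds for $b=\ell$.}

\smallskip
Call a non-zero residue \emph{small} if it lies in $[1,\ell-1]$, and \emph{large} if it lies in $[-c,-1]$. Suppose that $T_2$ has at most one large term. Starting from that term, if it exists, and adding the others one by one, we see from A3 that the least positive representatives of the terms of $T_2$ have sum less than $n$. Then $S$ has the form (a) by Proposition \ref{suff}.

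Now suppose that $T_2$ has at least two large terms, and let $-v$ be one with $v\in[1,c]$ minimal. If $v=c$, then $Y'=(-c)$ and $Y=(-c)^{[2]}$ contradict A2 and Lemma \ref{int}.2, with $(w,t)=(c,\ell-c)$. So $v<c$. Write $T_2=(-v)\bd B\bd L$, where $B$ is as long as possible subject to having a sum $b\in[0,\ell-1]$. By A1 and A3, $|B|\le b<v$. Put $w=v-b$. A small subsum of $L$ would be less than $w$ by A3, and so $B$ could be enlarged. Thus all non-trivial subsums of $L$ are large. As $2c<n$, the terms of $L$ are integers $-v_i$ with $v_i\ge v$ and $M=\sum v_i\le c$. Since $|L|\ge c-1-v+w\ge1$, we get
\[
c\ \ge\ M\ \ge\ v|L|\ \ge\ v+|L|-1\ \ge\ c-2+w .
\]
If $w=2$, then equality holds throughout and $v\ge2$, whence $|L|=1$ and $v=c$, a contradiction. So $w=1$. Apply A2 to $Y'=(-v)\bd B$ and $Y=T_2$, whose sum is $n-1-M$. Since $\Sigma_0(T_1\bd1^{[-1]})=[0,N-1]$, we find $M<n-N\le c$. Consequently $M=c-1$, $T_1=1^{[\ell]}$, $|T_2|=c$, and $v=1$ or $|L|=1$.

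If $v=1$, then $T_2=(-1)^{[c]}$. If $|L|=1$, then $v=c-1$, and every term of $T_2$ equals $-v$ or lies in $[1,\ell]$. Group the terms of $T_2\bd(-v)^{[-1]}$ into single terms from $[1,\ell]$ and couples $(-v)^{[2]}$, of sum $n-2v\in[3,\ell]$, leaving over at most one term. By A3, the sums of the groups add up to at most $v-1$, while the groups contain at least $c-2=v-1$ terms. Hence $T_2=1^{[v-1]}\bd(-v)^{[2]}$.

In both cases $\sigma(T_2)=\sigma(T_1)$. If $Z$ is trivial, then the two outer terms have product $1_G$, and we obtain (c1) or (c2). Otherwise $q\le n/2$. After removing $1^{[v]}\bd(-v)$, there remain at least $q-1$ terms equal to $1$, contrary to Lemma \ref{arr}.2.
\end{proof}

Let $S$ be an atom with $|S|\ge n+2$ and $k\ge2$. We call an arrangement \emph{long} if $\max\{|T_1|,|T_2|\}+k-1>n/2$. If an arrangement is not long, then
\begin{equation}\label{short}
n\text{ is even},\qquad|S|=n+2,\qquad|T_1|=|T_2|=\tfrac n2+1-k .
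\end{equation}

\begin{proposition}\label{long}
Consider a long arrangement with $|T_1|\ge|T_2|$. For a suitable generator of $A$, one of the following holds.
\begin{enumerate}
\item[(i)] $W$ consists of positive integers with sum $n$, $\ex(W)\ge3$, and $\ex(P)\ge2$. All pairs with product $1$ coincide.
\item[(ii)] $T_1=1^{[n-1-p(k-1)]}$, $\ov{T_2}=(-1)^{[p-1]}$, and $P=p^{[k]}$, where $\min\{p,k\}=2$ and $pk\le n$. All pairs coincide.
\end{enumerate}
If $Z$ is trivial, then $S$ has the form {\rm(b)} or {\rm(c3)}.
\end{proposition}

\begin{proof}
Let $P'=P\bd p_k^{[-1]}$. By Lemmas \ref{arr}.1 and \ref{SC}, we may assume that $T_1\bd P'$ consists of positive integers with sum $N<n$. Let $p$ be the least term of $P'$. Every integer in $[p,N]$ is the sum of a subsequence of $T_1\bd P'$ containing $p$. By Lemma \ref{arr}.1, all subsums of $\ov{T_2}$ therefore have representatives in $I=[-(p-1),n-1-N]$. Since $N-p\ge|T_1\bd P'|-1$, we have $|I|<n/2$. So if the terms of $\ov{T_2}$ are represented in $I$, then by induction all their integer subsums lie in $I$.

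\step{CASE 1.} All terms of $\ov{T_2}$ are positive.

Then $W$ consists of positive integers with sum $n$. We have $\ex(W)=|S|-n+m\ge3$, because $2k\ge n+3$ if $m=0$. Also $\ex(P)\ge2k-(n-m)\ge2$. For $i\ne j$, the sequence $W\bd(p_i\bd p_j)^{[-1]}$ has the subsums $[0,n-p_i-p_j]$. Lemma \ref{arr}.1, applied after re-pairing, shows that $x_iy_j$ and $x_jy_i$ are represented by positive integers with sum $p_i+p_j$. In particular, the two pairs coincide if $p_i=p_j=1$. So (i) holds.

If $Z$ is trivial, we may assume that $p_1=1$ and put $\tau=y_1$. Let $b_i$ and $c_i+1$ be the positive integers just found for $x_iy_1$ and $x_1y_i$, with $b_1=1$ and $c_1=0$. Then $x_i=\alpha^{b_i}\tau$, $y_i=\alpha^{-c_i}\tau$, and $b_i+c_i=p_i$, which gives (b).

\step{CASE 2.} Some term of $\ov{T_2}$ is negative.

Then $p\ge2$ and
\[
m\le\big(N-p(k-1)\big)+(p-1)+(n-1-N)=n-2-p(k-2)\le n+2-2k\le m .
\]
Hence $\min\{p,k\}=2$, all terms of $T_1$ equal $1$, $P'=p^{[k-1]}$, and $\ov{T_2}=(-1)^{[p-1]}\bd1^{[n-1-N]}$. As $\ov{T_2}$ is zero-sum free, $N=n-1$, and then $p_k=p$. The inequality $|T_1|\ge|T_2|$ reads $pk\le n$. The subsums of $W\bd p^{[-2]}$ form $[-(p-1),n-1-p]$, which misses only the residue $-p$. So re-pairing gives $x_iy_j=p$ for all $i,j$, and (ii) holds. If $Z$ is trivial, this is (c3).
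\end{proof}

\begin{proposition}\label{centre}
Suppose that $Z$ is non-trivial and $q\ge3$. An atom $S$ with $|S|\ge n+2$ and at least four outer terms has the form {\rm(d1)} or {\rm(d2)}.
\end{proposition}

\begin{proof}
We begin with two assertions.

\step{A1.}{\it If $m>0$ and an arrangement cannot be made long by successive flips, then $|Z|=2$ and $P=\zeta^{[2]}$.}

By \eqref{short}, $|T_1\bd P|=\frac n2+1$, and no subsequence of $T_1\bd P$ containing a term of $T_1$ has its sum in $Z$. In particular, $P$ is the only possible non-trivial zero-sum subsequence of $T_1\bd P$. Fix a term $u$ of $T_1$ and apply Lemma \ref{Kn} to $T_1\bd P\bd u^{[-1]}$ and $-u$. We get a subgroup $H$, of index $d$ say, such that the terms of $T_1\bd P$ in $H$ form a sequence $V$ with $|V|\ge\frac n2+2-d\ge|H|$. So $V$ contains $P$, which has sum zero, and $V\bd p_1^{[-1]}$ is zero-sum free. Therefore $|V|=|H|$, and the terms of $V\bd p_1^{[-1]}$ are all equal to a generator $h$ of $H$. None of them comes from $T_1$, since it could replace $p_2$ in $P$. Thus $P=h^{[|H|]}$, and $d=2$ or $|H|=2$ by \eqref{dH}.

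If $d=2$, then $h$ has order $q/2\ge2$ modulo $Z$. Flip $q/2$ of the $n/2$ pairs. The same reasoning applies to the new arrangement, so its sequence $P$ is constant. This gives $\ov h=h$, a contradiction. Hence $|H|=2$, and A1 follows.

\step{A2.}{\it No arrangement is long.}

Suppose that Proposition \ref{long}(ii) holds for some arrangement. Then $V=T_1\bd1^{[-1]}\bd p^{[k-1]}$ has the subsums $[0,n-2]$. Flip the subsequence $1\bd(-1)$ of $T_1\bd\ov{T_2}$. By Lemma \ref{arr}.1, $V\bd(-\ov1)$ is zero-sum free, so $\ov1=-1$. Now $T=1^{[m]}$, and $1^{[p]}\bd x_1\bd y_1$ is product-one. Its complement gives the sequence $V$, contrary to Lemma \ref{arr}.2.

So a long arrangement with $|T_1|\ge|T_2|$ satisfies Proposition \ref{long}(i). It has two equal pairs $(x,y)$ with product $1$, and the other terms of $W$ have a subsequence with sum $q-1$. Flip this subsequence together with one of the two pairs, and then re-pair the two pairs. We obtain an arrangement with the central pairs $(x,x)$ and $(y,y)$.

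If $|Z|=2$, then Lemma \ref{arr}.1 gives $x^2=y^2=\zeta$ and $k=2$. Hence $\alpha\ov\alpha=x^2y^2=1_G$. Since $m\ge n-2$, the long arrangement has $W=1^{[n]}$, and all terms of $T$ are $\pm1$. For any such term $t$, the subsequence $t\bd x\bd y$ contradicts Lemma \ref{arr}.2.

If $|Z|\ge3$, take an arrangement with the largest number $\kappa$ of central pairs; we have just seen that $\kappa\ge2$. We may assume that it is long: if $m>0$ this follows from A1, and if $m=0$ all arrangements are long as soon as one is. So it satisfies (i), after flipping $W$ if necessary. Its central pairs have $p_i\ge q$, whence $P$ has at least $2+\kappa(q-2)\ge q+1$ terms equal to $1$. Flip $q$ of them, and re-pair one flipped pair with an unflipped one. This creates two more central pairs, a contradiction. So A2 is proved, and \eqref{short} holds for all arrangements.

\step{CASE 1.} $m>0$.

By A1, $|Z|=2$ and every arrangement has $P=\zeta^{[2]}$. Re-pairing, before and after flipping one pair, shows that the four outer terms are equal to one element $x$ with $x^2=\zeta$. The sequences $T_1$ and $T_2$ have length $q-1$. They are zero-sum free modulo $Z$ by A2, and their sums agree modulo $Z$. So all terms of $T$ lie in one coset $\beta+Z$ which generates $A/Z$, and they can be permuted freely. For any two terms $t,t'$ of $T$, the element $t+\ov{t'}\in Z$ is then a subsum of $T_1\bd\ov{T_2}$ in some arrangement. By Lemma \ref{arr}.1 it is not $\zeta$, so it is $0$. As $m\ge4$, we may conclude that $T=\beta^{[n-2]}$ and $\ov\beta=-\beta$. Thus $G$ is dicyclic and $S$ has the form (d1).

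\step{CASE 2.} $m=0$.

Here $k=\frac n2+1$, and $P$ is a minimal zero-sum sequence in every arrangement. Take an arrangement with as many central pairs as possible. There are fewer than $|Z|$ of them, so at least $\frac n2+2-|Z|\ge q$ pairs are non-central. Among the non-central pairs we never have $x_iZ=y_jZ$, since re-pairing would give another central pair. Call two non-central pairs \emph{twins} if $x_iZ=x_jZ$ or $y_iZ=y_jZ$. As $2(q-1)>q$, any $q-1$ non-central pairs include twins. Moreover,
\begin{equation}\label{twin}
\text{no subsequence of $P$ with sum in $Z$ contains exactly one of two twins,}
\end{equation}
for otherwise flipping it and re-pairing the twins gives another central pair.

Let $p_1,p_2$ be twins. Apply Lemma \ref{Kn} to $P\bd(p_1\bd p_2)^{[-1]}$ and $-p_1$, obtaining a subgroup $H$ of index $d$. The terms of $P$ in $H$ form a zero-sum free sequence of length at least $\frac n2+1-d$. By \eqref{dH}, this sequence is $h^{[|H|-1]}$ for a generator $h$ of $H$, and $d=2$ or $|H|=2$. If $d=2$, then $q\ge4$ and $h$ has order $q/2$ modulo $Z$. The $\frac n2-1\ge q-1$ pairs with product $h$ include twins, and a suitable choice of $q/2$ of them contradicts \eqref{twin}.

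Hence $H=Z$ has order $2$, and there is exactly one central pair $(w,w')$, with product $\zeta$. The other terms $p_1,\ldots,p_q$ form a minimal zero-sum sequence modulo $Z$, also after re-pairing two of them. Since $q\ge3$, it follows that $x_1,\ldots,x_q\in xZ$ and $y_1,\ldots,y_q\in yZ$ for some $x,y$ such that $u=xy$ generates $A/Z$.

Suppose that $w\notin xZ\cup yZ$. Re-pair to get $(x_q,w')$ and $(w,y_q)$. Then $x_qw'\equiv ju$ modulo $Z$ with $j\in[2,q-1]$. Flip this pair together with $q-j$ of the first $q-1$ pairs. Some of these $q-1$ pairs are now flipped and some are not, so re-pairing gives two central pairs, a contradiction. By symmetry we may thus assume that $w\in xZ$. Any two of the $q+2$ terms in $xZ$ can serve as the central pair, so they have product $\zeta$. Therefore these terms are all equal, say to $x$, and $x^2=\zeta$. Now $\sigma(P)=0$ yields (d2).
\end{proof}

\begin{proposition}\label{qtwo}
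Suppose that $q=2$. An atom $S$ with $|S|\ge n+2$ equals $\alpha^{[n]}\bd x\bd y$, where $\alpha\in G$ has order $n$, $x,y\notin\la\alpha\ra$, and $xy=\zeta$.
\end{proposition}

\begin{proof}
We have $G'=\{1_G,\zeta\}\subset Z$ and $G/Z\cong C_2\oplus C_2$. Two non-central elements commute if and only if they lie in the same coset of $Z$. The group $Z/G'$ is cyclic of order $e=n/4$. Call a sequence $B$ \emph{admissible} if $\pi(B)\subset G'$. An admissible sequence with two non-commuting terms is product-one. If two admissible sequences are not product-one, then their concatenation is.

\step{A1.}{\it If $S=B_1\bd B_2\bd B_3$ with non-trivial admissible $B_i$, then the terms of each $B_i$ commute.}

If this fails for $B_1$, then $B_1$, $B_1\bd B_2$, and $B_1\bd B_3$ are product-one. So $B_3$ and $B_2$ are not, whence $B_2\bd B_3$ is, a contradiction.

\smallskip
The numbers of terms of $S$ in the three non-trivial cosets of $Z$ have the same parity. So $S$ can be cut into \emph{blocks}: single central terms, couples from one non-trivial coset, and at most one triple meeting all three. Each block has a value in $Z/G'$, and the values have sum zero. There are at least $2e+1$ blocks, so the values split into three non-trivial zero-sum sequences. By A1 there is no triple. As $|S|>n$, the terms of $S$ do not all commute.

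Let $C,C'$ be any two couples which do not commute. By A1, the values of the other blocks do not contain two disjoint non-trivial zero-sum subsequences. So there are exactly $2e-1$ of them, and each of their non-trivial zero-sum subsequences has length at least $e$. Any $e-1$ of these values are thus zero-sum free, whence they are all equal to one generator $a$ of $Z/G'$. It follows also that $|S|=n+2$ and that all blocks are couples.

We claim that $S=B\bd x\bd y$, where $B$ consists of $2e$ couples of value $a$ from one coset, and $x\bd y$ is a couple from another coset. If $e=1$ and the three couples lie in different cosets, then $S$ is a product of two product-one triples; so the claim holds for $e=1$. Let $e\ge2$. The values of $C$ and $C'$ have sum $a$, so we may assume that $C'$ does not have value $a$. By the preceding paragraph, every third block $C''$ must commute with $C$. Applying that paragraph to $C',C''$ shows that $C$ has value $a$, and the claim follows.

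Write $B=B'\bd B''$ with $e$ couples in each part. Then $B'\bd x\bd y$ and $B''\bd x\bd y$ are product-one, so $B'$ and $B''$ are not. Hence $B$ is product-one and $xy=\zeta$. A factorization $B=F\bd F'$ would give the factorization $F\bd(F'\bd x\bd y)$ of $S$. So $B$ is a minimal zero-sum sequence of length $n$ over an abelian subgroup of order $n$, that is, $B=\alpha^{[n]}$ with $\alpha$ of order $n$.
\end{proof}

\section{The main results}\label{four}

\begin{theorem}\label{main}
Let $G$ be a non-abelian group of order $2n$ having a cyclic subgroup of index two. A sequence $S$ over $G$ with $|S|\ge n+2$ is a minimal product-one sequence if and only if, for some cyclic subgroup $A$ of index two, it has one of the forms {\rm(a)}, {\rm(b)}, {\rm(c1)--(c3)}, {\rm(d1)}, {\rm(d2)} of Section \ref{three}.

In particular, only {\rm(a)} and {\rm(b)} occur if $|S|\ge n+3$. Only {\rm(a)} occurs if $|Z|\ge3$, or if $G$ is dihedral with $n$ even.
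\end{theorem}

\begin{proof}
Sufficiency is Proposition \ref{suff}. Let $S$ be an atom with $|S|\ge n+2$. If $q=2$, then Proposition \ref{qtwo} gives (a) with $r=0$ and $j=1$. Let $q\ge3$. Since $|S|>n$, the number of outer terms is positive and even. If it is two, we apply Proposition \ref{one}. If it is at least four and $Z$ is non-trivial, we apply Proposition \ref{centre}. Finally, if $Z$ is trivial, then $n$ is odd, every arrangement is long, and we apply Proposition \ref{long}.
\end{proof}

\begin{theorem}\label{max}
Let $G$ be as in Theorem \ref{main} and $q=|G'|$. Then $\mathsf D(G)=n+q$, and the minimal product-one sequences of this length are precisely the following.
\begin{enumerate}
\item $\alpha^{[n+q-2]}\bd x\bd y$, where $\alpha$ has order $n$, $x\notin\la\alpha\ra$, and $y=\alpha x^{-1}\alpha^{1-q}$.
\item $(\alpha\tau)^{[n]}\bd\tau^{[n]}$, where $G$ is dihedral, $n$ is odd, $\alpha$ has order $n$, and $\tau\notin\la\alpha\ra$.
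\end{enumerate}
\end{theorem}

\begin{proof}
A sequence (a) has length at most $n+r+2\le n+q$. Equality holds exactly when all $a_i=1$, $r=q-2$, and $j=q-1$. Since $\alpha^q$ is central, this means $xy=\ov\alpha\alpha^{1-q}$, that is, $y=\alpha x^{-1}\alpha^{1-q}$. A sequence (b) has length $m+2k\le n+k\le2n=n+q$, with equality exactly in case (2). The other families have length $n+2$ and require $q\ge3$.
\end{proof}

\section{Unions of sets of lengths}\label{five}

Let $\mathcal U_k(G)$ be the set of all $l$ such that some product of $k$ atoms is also a product of $l$ atoms, and let $\rho_k(G)=\max\mathcal U_k(G)$. The sets $\mathcal U_k(G)$ are intervals, $\rho_{2h}(G)=h\mathsf D(G)$, and the minima of the $\mathcal U_k(G)$ are explicit functions of the numbers $\rho_{2h+1}(G)$; see \cite[Section 5]{OZ}. These numbers were found there for dihedral groups with $n$ odd and for the groups of order $8$. We now compute them for all other dihedral and dicyclic groups.

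So let $G$ be dihedral or dicyclic of order $4q$, where $q\ge3$. Then $n=2q$, $Z=\{1_G,\zeta\}$, $\mathsf D(G)=3q$, and $A$ is unique. An \emph{inverse pair} is a sequence $u\bd u^{-1}$, and a \emph{twisted pair} is a sequence $u\bd\zeta u^{-1}$ with $u$ outer. Two terms from one outer coset form an inverse or a twisted pair. In the dicyclic case, the twisted pairs are the sequences $u^{[2]}$. We write $B\sim B'$ if $B$ and $B'$ agree after deleting as many inverse pairs as possible from each. This relation is compatible with concatenation.

By Theorem \ref{main}, the atoms of length $3q$ are the sequences $\alpha^{[3q-2]}\bd E$, where $\alpha$ generates $A$ and $E$ is a twisted pair. Unless $G$ is dicyclic with $q=3$, the atoms of length $3q-1$ are
\begin{equation}\label{sub}
\alpha^{[3q-4]}\bd\alpha^2\bd E\qquad\text{and}\qquad\alpha^{[3q-3]}\bd x\bd y\ \text{ with }xy=\zeta\alpha^{\pm1}.
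\end{equation}

\begin{lemma}\label{tw}
Let $E$ be a product of an even number of twisted pairs, and let $V$ be trivial or a product-one sequence of length $3$ over $G\setminus\{1_G\}$. If $U$ is an atom with $U\sim V\bd E$, then $|U|\le5$.
\end{lemma}

\begin{proof}
Consider sequences $V'\bd E'$ of the following shape: $E'$ is a product of $j$ twisted pairs, $|V'|\le3$, $\zeta^j\in\pi(V')$, and $V'$ contains no inverse pair and no twisted pair. The sequence $V\bd E$ has this shape; if $V$ contains a twisted pair, then its third term is $\zeta$, and we move that pair to $E$. If two twisted pairs contain mutually inverse terms, then they cancel completely. If a term $u$ of $V'$ cancels against a twisted pair, then $u$ is replaced by $\zeta u$ and $j$ drops by one. So the shape survives cancellation, and $U$ is a product of such a sequence and of inverse pairs. Two twisted pairs form a product-one sequence, and so does $V'$, together with one twisted pair if $j$ is odd. Hence $U$ is a product of product-one sequences of length at most $5$.
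\end{proof}

\begin{theorem}\label{rho}
Let $G$ be dihedral or dicyclic of order $4q\ge12$. Put $h_0=\lceil q/4\rceil$ if $q$ is odd and $h_0=\lceil q/4\rceil+1$ if $q$ is even. Then, for every $h\in\N$,
\[
\rho_{2h+1}(G)=\begin{cases}3qh+q&\text{if $G$ is dicyclic and }h\ge h_0,\\ 3qh+q-1&\text{otherwise.}\end{cases}
\]
\end{theorem}

\begin{proof}
1. We first prove the lower bounds. Since $\rho_{k+2}(G)\ge\rho_k(G)+3q$, it suffices to consider $h=1$ and, for dicyclic groups, $h=h_0$.

Let $x,y$ be outer with $xy=\alpha$, and let $U$ arise from
\[
(x\bd y)^{[\lceil q/2\rceil]}\bd(x^{-1}\bd y^{-1})^{[\lfloor q/2\rfloor]}
\]
by replacing one term $x$ by $\zeta x$. Then $U$ arises from $(x\bd y)^{[q]}$ by multiplying an odd number of terms by $\zeta$, so it is product-one. The argument given for (d2) in Proposition \ref{suff} shows that it is an atom: $t=q$ leaves nothing for the second factor, and $t=0$ for both factors gives $\zeta=1_G$. Moreover, $U$ is a product of inverse pairs and two outer terms $u,u'$, and $uu'\in G'$. The conjugates of $u'$ by outer elements fill $u'G'$, so $uwu'w^{-1}=1_G$ for some outer $w$. The product of the three atoms
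\[
U,\qquad\alpha^{[3q-2]}\bd u^{-1}\bd\zeta u,\qquad(\alpha^{-1})^{[3q-2]}\bd w\bd\zeta w^{-1}
\]
consists of the product-one sequence $\zeta u\bd w\bd u'\bd\zeta w^{-1}$ and $4q-2$ inverse pairs. Thus $\rho_3(G)\ge4q-1$.

Now let $G$ be dicyclic. We multiply an atom $U$ of the form (d2) by $2h_0$ atoms of length $3q$, half of them containing $\alpha^{[3q-2]}$ and half of them $(\alpha^{-1})^{[3q-2]}$. Their twisted pairs are at our disposal.

If $q$ is odd, take $xy=\alpha^2$ and the odd $i\in\{\frac{q-1}2,\frac{q+1}2\}$. After removing $x\bd y$ from $U$ and deleting inverse pairs, there remain $2h_0$ twisted pairs. We cancel them, and the whole product consists of $\alpha^{-1}\bd x\bd\alpha\bd y$ and inverse pairs.

If $q$ is even, take $xy=\alpha$ and the even $i\in\{\frac q2,\frac q2+1\}$. Deleting inverse pairs from $U$ leaves $2h_0-1$ twisted pairs. We cancel them, and let the last twisted pair be $w^{[2]}$ with $(wx)^2=\zeta$. The whole product consists of $w\bd x\bd w\bd x^{-1}$ and inverse pairs.

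In both cases we have written a sequence of length $6qh_0+2q+2$ as a product of $3qh_0+q$ product-one sequences.

\medskip
2. For the upper bounds, let $U_0\bd\ldots\bd U_{2h}=W_1\bd\ldots\bd W_\rho$ be products of atoms with $\rho\ge3qh+q$. The term $1_G$ does not occur, since otherwise $\rho\le\rho_{2h}(G)+1$. Put $\delta_i=3q-|U_i|$ and
\[
\Lambda=\sum_i\delta_i+\sum_j(|W_j|-2)=3q(2h+1)-2\rho .
\]
All summands are non-negative, $\Lambda\le q$, and $\Lambda\equiv q\pmod2$. We have to show that $\Lambda=q$, that $G$ is dicyclic, and that $h\ge h_0$.

\step{A1.}{\it Some $U_i$ has length at most $2q+1$, or has the form {\rm(d2)}, or has the form {\rm(d1)} with $q=3$.}

Suppose not. By Theorem \ref{main}, each $U_i$ has a term $\alpha_i\in A$ of order at least $4$ and multiplicity in $[3q-2-2\delta_i,3q-2]$. It has at most $\delta_i$ other terms from $A$, and none of them is $\alpha_i^{-1}$. Since $2h+1$ is odd, some $g$ occurs more often than $g^{-1}$ among the $\alpha_i$. For $\psi=\mathsf v_g-\mathsf v_{g^{-1}}$ we obtain $\sum_i\psi(U_i)\ge3q-2-2\sum_i\delta_i$. On the other hand, $\psi(W_j)\le2(|W_j|-2)$, because $g$ has order at least $4$. Hence $2\Lambda\ge3q-2>2q$, a contradiction.

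\smallskip
Let $U=U_0$ be as in A1. Then $|U|\ge2q$, $\delta_0\ge q-2$, and $\Lambda'=\Lambda-\delta_0\le2$. If $G$ is dicyclic with $q=3$, then $h_0=1$ and we only have to exclude $\Lambda=1$; so for this group we may assume that $\Lambda'=0$. Consequently, $\Lambda'=2$ implies that $\Lambda=q\ge4$, that $G$ is dicyclic, and that $U$ has the form (d2).

Suppose that $\delta_i=2$ for some $i\ge1$. Then all $W_j$ are inverse pairs, and $U$ has no terms in $A$. The other $2h-1$ atoms have length $3q$ and leave at least $3q-2$ uncancelled terms from $A$, more than $U_i$ can cancel. So $\delta_i\le1$ for all $i\ge1$, and we can write
\[
U_i\sim\alpha_i^{[3q-2]}\bd E_i\bd V_i^{-1}
\]
with a twisted pair $E_i$. Here $V_i$ is trivial if $\delta_i=0$. In the two cases of \eqref{sub}, $V_i^{-1}$ is the product-one triple $(\alpha^{-1})^{[2]}\bd\alpha^2$, respectively $\alpha^{-1}\bd x\bd\zeta y$. Let $V$ be the product of all $V_i$ and of all $W_j$ of length at least $3$. After cancellation, the product of the $2h$ sequences $\alpha_i^{[3q-2]}$ is trivial or has length at least $6q-4$. The latter is impossible, since $|U|+|V|\le2q+2+3\Lambda'<6q-4$. Therefore
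\begin{equation}\label{key}
U\sim V\bd E,\qquad\text{where } E=E_1^{-1}\bd\ldots\bd E_{2h}^{-1}.
\end{equation}
Lemma \ref{tw} excludes $\Lambda'\le1$. So $\Lambda'=2$, the atom $U=x^{[q+2]}\bd y^{[q-i]}\bd(y^{-1})^{[i]}$ has the form (d2), and it remains to prove that $h\ge h_0$. The sequence $V$ is an atom of length $4$ or a product of two product-one triples. It does not contain $\zeta$, and its terms from $A$ cancel. In particular, neither triple has two terms from one outer coset.

\step{CASE 1.} $q$ is odd.

By \eqref{key}, $V$ has an odd number of terms in $xZ$. It cannot have three, since in a product-one sequence of length $4$ this forces the fourth term into $xZ$. Comparing $\mathsf v_x-\mathsf v_{x^{-1}}$ in \eqref{key} gives $q+2\le1+4h$, whence $h\ge h_0$.

\step{CASE 2.} $q$ is even.

Now $V$ has an even number of terms in each outer coset. Suppose that $V$ is a product of two triples. If one of them lies in $A$, then the other is its inverse. Otherwise they are $t\bd u\bd u'$ and $t^{-1}\bd w\bd w'$, where $t$ generates $A$, $w\in uZ$, and $w'\in u'Z$. Both $uu'$ and $ww'$ lie in $\{t,t^{-1}\}$ and $t^2\notin Z$, so $uu'=ww'$. Thus $(w,w')$ equals $(u,u')$ or $(u^{-1},u'^{-1})$. In all cases $V$ is equivalent to a product of an even number of twisted pairs, contrary to Lemma \ref{tw}.

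So $V$ is an atom of length $4$, and $U_1,\ldots,U_{2h}$ have length $3q$. If $V=t\bd t^{-1}\bd u\bd u'$ with $t\in A$ and $u,u'$ outer, then $uu'\in Z\cap\{1_G,t^{\pm2}\}=\{1_G\}$, which is impossible for an atom. So all terms of $V$ are outer, and Lemma \ref{tw} shows that $V=u^{[2]}\bd w\bd w^{-1}$. As $V$ is product-one, $(uw)^2=\zeta$, so $uw$ has order $2$ modulo $Z$. Since $xy$ has order $q\ge4$ modulo $Z$, at most one of $u,w$ lies in $xZ\cup yZ$.

Put $\nu=\frac12(q+2+|q-2i|)$. If $u\notin xZ\cup yZ$, then by \eqref{key} at least $\nu$ of the pairs $E_j$ lie in $xZ\cup yZ$, and at least one lies in $uZ$. Otherwise at least $\nu-1$ of them lie in $xZ\cup yZ$, and at least two lie in $wZ$, because both $w$ and $w^{-1}$ occur. Hence $2h\ge\nu+1$. Finally, $(xy)^q=\zeta$ shows that $i$ is even, so $q-2i\equiv q\pmod4$. This gives $2h\ge\frac q2+2$ if $4\mid q$, and $2h\ge\frac q2+3$ otherwise. In both cases $h\ge h_0$.
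\end{proof}

\end{document}
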